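\documentclass[draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\nr}{{n_{\mathsf R}}}
\newcommand{\nt}{{n_{\mathsf T}}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Ht}{\widetilde{\mathbf H}}
\newcommand{\Tt}{\widetilde{\mathbf T}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\Del}{\boldsymbol{\Delta}}
\newcommand{\xc}{\check{\mathbf x}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\jj}{\mathrm{j}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An Elementary Proof of the Asymptotic Gaussianity of the Mutual
Information of Separately-Correlated Rician Fading MIMO Channels}
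\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The outage behavior of a large MIMO link is governed by the fluctuations of its
mutual information. For the separately-correlated Rician fading channel, Taricco
found by the replica method that these fluctuations are asymptotically Gaussian,
with explicit mean and variance. The available rigorous proof is long and
requires the spectral norm of the line-of-sight matrix to stay bounded, which
Taricco's theorem does not assume. We give a short, self-contained proof of the
theorem as stated. The scattered part of the channel is switched on gradually,
while two scalar parameters in a block determinant are switched off. Along this
path, the log-determinant, its gradient, and its Hessian obey three exact
identities. Gaussian integration by parts and Gronwall's inequality then give
the mean, the variance, and the characteristic function together. With $n$
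receive antennas the errors are $O(1/n)$, uniformly in the line-of-sight matrix.
\end{abstract}

\section{Introduction}

Since the work of Telatar~\cite{telatar}, multiple-input multiple-output (MIMO)
links have been assessed through the distribution of a random log-determinant,
their mutual information. Its mean is the ergodic rate and its lower tail is the
outage probability. Exact expressions are unwieldy when spatial correlation and
a line-of-sight (LOS) component are both present, so one looks for
approximations valid for many antennas.

This paper concerns the separately-correlated Rician fading channel
\[
  \mb H=\bar{\mb H}+\mb R^{1/2}\mb H_w\mb T^{1/2},
\]
in which $\bar{\mb H}$ is deterministic, $\mb R$ and $\mb T$ describe the
correlation at the two ends, and $\mb H_w$ has independent standard complex
Gaussian entries.

The Gaussian approximation was first reached by the replica method. Moustakas
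\emph{et al.}~\cite{mss} treat the Rayleigh case $\bar{\mb H}=\mb 0$.
Taricco~\cite{taricco} treats the Rician case, and his Theorem IV.1 asserts
asymptotic Gaussianity whenever the correlation has no dominant eigenmode. The
LOS matrix is constrained there only through its total power. The derivation is
conditional on the replica assumptions.

Rigorous results come from random matrix theory. Hachem \emph{et
al.}~\cite{hklnp} settle the Rayleigh case by integration by parts and the
Poincar\'e--Nash inequality. For Rician channels, Hachem \emph{et al.}~\cite{hln}
obtain the first-order behavior, and Dumont \emph{et al.}~\cite{dumont}
approximate the mean with an error $O(1/n)$. The closest work to ours is that of
Hachem, Kharouf, Najim, and Silverstein~\cite{hkns}, who prove the central limit
theorem with Taricco's variance. They use a martingale central limit theorem,
rank-one perturbation formulas, and estimates of bilinear forms of the resolvent,
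and they take the mean from~\cite{dumont}. Their result allows non-Gaussian
entries, which ours does not. On the other hand, it requires the normalized LOS
matrix to have bounded spectral norm. This excludes, for instance, the all-ones
LOS matrix used in the simulations of~\cite{taricco}.

Among related results, Passemier \emph{et al.}~\cite{pmc} study a rank-one LOS
matrix without correlation. More recently, Li \emph{et al.}~\cite{llp} treat
correlated non-Gaussian channels, and Zhuang \emph{et al.}~\cite{zhuang} treat
the ergodic rate under non-separable correlation. Both consider zero-mean
channels.

Our proof uses none of these results, but it borrows the following ideas.
\begin{itemize}
\item
Interpolating along a straight line, so that the remainder is quadratic in the
deviation of the order parameters, is Guerra's sum-rule method for spin
glasses~\cite{guerra}. Guerra and Toninelli~\cite{gt} use interpolation to prove
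central limit theorems in that setting. A differential equation for the
characteristic function also appears in~\cite{hklnp}.
\item
Regularized determinants of diffusing matrices are known to satisfy Burgers and
Hamilton--Jacobi equations; see Burda \emph{et al.}~\cite{burda} and
Hall~\cite{hall}. For square matrices without correlation, versions of both
identities in~\eqref{pde} below are given by Esaki \emph{et
al.}~\cite[Sec.~1.3]{eky}.
\item
Following a resolvent along characteristics is a standard way to control its
fluctuations; see Huang and Landon~\cite{hl} and von Soosten and
Warzel~\cite{sw}.
\end{itemize}

The contributions of this paper are the following.
\begin{itemize}
\item
We prove Taricco's theorem under its original hypotheses. The proof follows
seven real quantities along one path: a log-determinant, its gradient in two
parameters, and its $2\times2$ Hessian. A single Gronwall estimate controls them
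all. No martingales, variance inequalities, Stieltjes transforms, or
approximations of resolvent entries are needed.
\item
The variance, which is the laborious part of~\cite{hkns}, comes from the
$2\times2$ equation $\dot{\mb P}=\mb P^2$, satisfied approximately by the Hessian
with its rows exchanged.
\item
The error bounds are $O(1/n)$ with constants that do not depend on the LOS
matrix. We know of no earlier rigorous proof that covers all the LOS matrices
allowed in~\cite{taricco}.
\end{itemize}

\subsection{Notation and basic results}

We keep the notation of~\cite{taricco} where possible. Thus $\jj=\sqrt{-1}$,
$\mb A^\He$ is the conjugate transpose, $\He(\mb A)=(\mb A+\mb A^\He)/2$,
$\|\cdot\|$ is the Euclidean or Frobenius norm, and $\sigma_{\max}$ is the
spectral norm. The entries of $\mb H_w\in\mathbb C^{\nr\times\nt}$ are
independent, circularly symmetric Gaussian variables of unit variance.

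Let $\phi(t,\mb W)$ be a scalar, vector, or matrix function of $t\in[0,1]$ and
$\mb W\in\mathbb C^{\nr\times\nt}$. Using Wirtinger derivatives, we set
\[
  \cL\phi=\sum_{k,\ell}\partial_{W_{k\ell}}\partial_{\overline W_{k\ell}}\phi,
  \qquad
  \cD\phi=\partial_t\phi+\cL\phi,
  \qquad
  \Gamma(\phi)=\sum_{k,\ell}\|\partial_{W_{k\ell}}\phi\|^2,
\]
and $\E_t[\phi]=\E[\phi(t,\sqrt t\,\mb H_w)]$. We call $\phi$ \emph{admissible}
if it is smooth and it grows, together with each of its derivatives, at most
polynomially in $\mb W$, uniformly in $t$. For admissible $\phi$, Gaussian
integration by parts gives the heat identity
\begin{equation}\label{heat}
  \frac{d}{dt}\E_t[\phi]=\E_t[\cD\phi],\qquad \E_0[\phi]=\phi(0,\mb 0).
\end{equation}
If $\phi$ has real components $\phi_a$ and $h$ is smooth, the chain rule reads
\begin{equation}\label{chain}
  \cD h(\phi)=\sum_a \partial_ah(\phi)\,\cD\phi_a
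  +\sum_{a,b}\partial_a\partial_bh(\phi)
   \sum_{k,\ell}\partial_{W_{k\ell}}\phi_a\;\overline{\partial_{W_{k\ell}}\phi_b}.
\end{equation}
For scalar $\phi$, this is $\cD h(\phi)=h'(\phi)\cD\phi+h''(\phi)\Gamma(\phi)$.

\section{MIMO channel model}

The link has $\nt$ transmit and $\nr$ receive antennas, white Gaussian noise of
unit variance, and a Gaussian input with covariance matrix $\mb Q$. The matrices
$\mb R,\mb T,\mb Q$ are Hermitian and nonnegative definite, and may be singular.
The mutual information, in nats, is
\[
  I(\mb H)=\ln\det(\Id+\mb H\mb Q\mb H^\He).
\]

\subsection{Normalizations}

Write $n=\nr$ and
\[
  \Ht=\bar{\mb H}\mb Q^{1/2},\qquad
  \Tt=\mb Q^{1/2}\mb T\mb Q^{1/2},\qquad
  \mb S=n\Tt .
\]
By polar decomposition, $\mb T^{1/2}\mb Q^{1/2}=\mb U\Tt^{1/2}$ with $\mb U$
unitary, and $\mb H_w\mb U$ has the same law as $\mb H_w$. Hence
$\mb H\mb Q^{1/2}$ has the same law as $\mb Y(\mb H_w)$, where
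\[
  \mb Y(\mb W)=\Ht+n^{-1/2}\mb R^{1/2}\mb W\mb S^{1/2}.
\]

\subsection{Asymptotic setting}\label{setting}

As in~\cite{taricco}, we fix an antenna ratio $\kappa>0$, a Rice factor $K\ge0$,
and a signal-to-noise ratio $\rho>0$. We let $n\to\infty$ with
$\nt=\lceil\kappa n\rceil$ and
\begin{equation}\label{norm}
  \tr\mb R=n,\qquad \tr\mb T=\nt,\qquad \tr\Tt=\frac{\rho}{K+1},\qquad
  \|\Ht\|^2=\frac{K\rho}{K+1}\,n .
\end{equation}
The absence of dominant eigenmodes means that%
\footnote{The theorem in~\cite{taricco} states the second condition for
$\mb T^{1/2}\mb Q\mb T^{1/2}$, which has the same eigenvalues as $\Tt$.}
$\sigma_{\max}(\mb R)=\Theta(1)$ and $\sigma_{\max}(\Tt)=\Theta(1/n)$. We can
therefore fix $L\ge1$ such that, for all $n$,
\begin{equation}\label{L}
  \nt\le Ln,\qquad \sigma_{\max}(\mb R)\le L,\qquad \sigma_{\max}(\mb S)\le L .
\end{equation}
From now on, $C$ denotes a constant that depends only on $L$ and may change from
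line to line. The proof uses~\eqref{norm} only to keep the variance away from
zero.

\section{Channel mutual information and its interpolation}

\subsection{The block determinant}

For $\mb x=(x_1,x_2)\in[0,\infty)^2$ and $\mb Y=\mb Y(\mb W)$, define
\[
  \mb M(\mb x,\mb W)=
  \begin{pmatrix}\Id+x_1\mb R&\mb Y\\-\mb Y^\He&\Id+x_2\mb S\end{pmatrix},
  \qquad
  f(\mb x,\mb W)=\frac1n\ln\det\mb M .
\]
Taking a Schur complement,
\[
  \det\mb M=\det(\Id+x_2\mb S)
  \det\big[\Id+x_1\mb R+\mb Y(\Id+x_2\mb S)^{-1}\mb Y^\He\big]>0 .
\]
So $f$ is real and smooth, and $nf(\mb 0,\mb H_w)$ has the same law as $I(\mb H)$.

Subscripts on $f$ denote derivatives in $\mb x$, as does $\nabla$. Put
\[
  \Sig=\diag(\mb R^{1/2},\mb S^{1/2}),\qquad
  \mb G=\Sig\mb M^{-1}\Sig=
  \begin{pmatrix}\mb G_{11}&\mb G_{12}\\\mb G_{21}&\mb G_{22}\end{pmatrix}.
\]
Since $\He(\mb M)\ge\Id$, we have $\sigma_{\max}(\mb M^{-1})\le1$. Thus
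$\sigma_{\max}(\mb G)\le L$, whatever $\Ht$ and $\mb W$ may be. Conjugation by
$\diag(\Id,-\Id)$ turns $\mb M$ into $\mb M^\He$, so $\mb G_{11}$ and
$\mb G_{22}$ are Hermitian and $\mb G_{12}=-\mb G_{21}^\He$.

\begin{lemma}\label{lem.f}
We have
\begin{equation}\label{der}
  f_a=\frac{\tr\mb G_{aa}}n,\qquad
  f_{aa}=-\frac{\|\mb G_{aa}\|^2}n,\qquad
  f_{12}=\frac{\|\mb G_{12}\|^2}n=\frac{\|\mb G_{21}\|^2}n,
\end{equation}
and
\begin{equation}\label{pde}
  \cL f=f_1f_2,\qquad \Gamma(f)=n^{-2}f_{12}.
\end{equation}
Every derivative $\phi$ of $f$ in $\mb x$ of order one, two, or three satisfies
\begin{equation}\label{bounds}
  |\phi|\le C,\qquad \Gamma(\phi)\le Cn^{-2}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Write $\mb M=\mb M(\mb 0,\mb 0)+\Sig\mb Z\Sig$, where
\[
  \mb Z=\begin{pmatrix}x_1\Id&n^{-1/2}\mb W\\-n^{-1/2}\mb W^\He&x_2\Id\end{pmatrix}.
\]
Then any first-order derivative $\partial$ obeys
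\begin{equation}\label{rules}
  \partial f=n^{-1}\tr(\mb G\,\partial\mb Z),\qquad
  \partial\mb G=-\mb G(\partial\mb Z)\mb G .
\end{equation}
Differentiating in $\mb x$ gives $f_a=n^{-1}\tr\mb G_{aa}$ and
$f_{ab}=-n^{-1}\tr(\mb G_{ab}\mb G_{ba})$, which is~\eqref{der}. Differentiating
in $\mb W$ gives
\begin{equation}\label{dW}
  \partial_{W_{k\ell}}f=n^{-3/2}(\mb G_{21})_{\ell k},\qquad
  \partial_{\overline W_{k\ell}}\partial_{W_{k\ell}}f
  =n^{-2}(\mb G_{22})_{\ell\ell}(\mb G_{11})_{kk},
\end{equation}
and summing over $k,\ell$ yields~\eqref{pde}.

By~\eqref{rules}, a derivative $\partial^m\mb G$ of order $m$ in $\mb x$ is, up
to sign, a sum of $m!$ products of $m+1$ factors $\mb G$ separated by block
projections. Its spectral norm is therefore at most $m!L^{m+1}$. The first bound
in~\eqref{bounds} follows from~\eqref{der}. The second follows from~\eqref{dW},
which gives $\Gamma(\partial^mf)=n^{-3}\|\partial^m\mb G_{21}\|^2\le Cn^{-2}$.
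\end{IEEEproof}

The rules~\eqref{rules} also show that, for fixed $n$, every derivative of $f$ of
positive order is bounded. This makes all the functions to which we
apply~\eqref{heat} admissible.

\subsection{The fixed point}

Let
\[
  \mb v=\begin{pmatrix}f_2\\f_1\end{pmatrix},\qquad
  \mb P=\Big(\frac{\partial v_a}{\partial x_b}\Big)_{a,b}
  =\begin{pmatrix}f_{12}&f_{22}\\f_{11}&f_{12}\end{pmatrix}.
\]

\begin{lemma}\label{lem.fix}
The equation $\mb x=\mb v(\mb x,\mb 0)$ has exactly one solution $\xc$ in
$[0,\infty)^2$, and $\xc\in[0,L^2]^2$. The eigenvalues of
$\mb P_0=\mb P(\xc,\mb 0)$ have modulus at most $\eta=L^3/(1+L^3)<1$.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app.fix}.
\end{IEEEproof}

These eigenvalues are the real numbers $\lambda_\pm=f_{12}\pm\sqrt{f_{11}f_{22}}$,
evaluated at $(\xc,\mb 0)$. For $t\in[0,1]$, set
\[
  s(t)=-\ln\det(\Id-t\mb P_0)=-\ln(1-t\lambda_+)-\ln(1-t\lambda_-).
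\]
This function is convex, with $s(0)=0$ and $s'(0)=2f_{12}\ge0$, so it is
nondecreasing. Since $\det(\Id-t\mb P_0)\ge(1-\eta)^2$ and $\|\mb P_0\|\le C$, we
also have
\begin{equation}\label{inv}
  s(1)\le C,\qquad \|(\Id-t\mb P_0)^{-1}\|\le C .
\end{equation}
We define
\begin{equation}\label{musigma}
  \mu_I=nf(\xc,\mb 0)-n\check x_1\check x_2,\qquad \sigma_I^2=s(1).
\end{equation}

These are the quantities of~\cite{taricco}. To see it, put $w=x_1$ and $z=nx_2$,
and write
\[
  \mb M(\mb x,\mb 0)^{-1}=
  \begin{pmatrix}\Id+w\mb R&\Ht\\-\Ht^\He&\Id+z\Tt\end{pmatrix}^{-1}
  =\begin{pmatrix}\mb A_1&\mb B_1\\\mb C_1&\mb D_1\end{pmatrix}.
\]
The fixed-point equation becomes $w=\tr(\mb D_1\Tt)$, $z=\tr(\mb A_1\mb R)$. At
its solution $(\check w,\check z)$, let
\[
  \check\alpha=\tr[(\mb A_1\mb R)^2],\qquad
  \check\beta=\tr[(\mb D_1\Tt)^2],\qquad
  \check\gamma=1+\tr(\mb B_1\Tt\mb C_1\mb R).
\]
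Then $f_{11}=-\check\alpha/n$, $f_{22}=-n\check\beta$, and
$f_{12}=1-\check\gamma$. Hence~\eqref{musigma} reads
\[
  \mu_I=\ln\det
  \begin{pmatrix}\Id+\check w\mb R&\Ht\\-\Ht^\He&\Id+\check z\Tt\end{pmatrix}
  -\check w\check z,\qquad
  \sigma_I^2=-\ln(\check\gamma^2-\check\alpha\check\beta).
\]

\subsection{The interpolation}

We now move $\mb x$ from $\xc$ to $\mb 0$ while the variance of $\mb W$ grows from
zero to one. Evaluating $f$, $\mb v$, and $\mb P$ at $((1-t)\xc,\mb W)$, define
three functions of $(t,\mb W)$:
\[
  X=n\big[f-f(\xc,\mb 0)+t\check x_1\check x_2\big],\qquad
  \mb e=\mb v-\xc,\qquad
  \Del=\mb P(\Id-t\mb P_0)-\mb P_0 .
\]
All three vanish at $(t,\mb W)=(0,\mb 0)$. At the other end of the path,
$X(1,\mb H_w)$ has the same law as $I(\mb H)-\mu_I$.

\begin{lemma}\label{lem.id}
The following identities hold:
\begin{align}
  \cD X&=ne_1e_2,\label{idX}\\
  \cD\mb e&=\mb P\mb e,\label{ide}\\
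  \cD\Del&=\mb P\Del+[(\mb e\cdot\nabla)\mb P](\Id-t\mb P_0).\label{idD}
\end{align}
Moreover,
\begin{equation}\label{idG}
  2\Gamma(X)=\tr\mb P=s'(t)+\tr[\Del(\Id-t\mb P_0)^{-1}].
\end{equation}
\end{lemma}

\begin{IEEEproof}
On functions evaluated at $((1-t)\xc,\mb W)$, the operator $\cD$ acts as
$\cL-\xc\cdot\nabla$. By~\eqref{pde},
\[
  \cD X=n(f_1f_2-\check x_1f_1-\check x_2f_2+\check x_1\check x_2)
       =n(f_2-\check x_1)(f_1-\check x_2),
\]
which is~\eqref{idX}. Differentiating $\cL f=f_1f_2$ once and twice in $\mb x$
gives
\[
  \cL\mb v=(\mb v\cdot\nabla)\mb v=\mb P\mb v,\qquad
  \cL\mb P=\mb P^2+(\mb v\cdot\nabla)\mb P .
\]
Hence $\cD\mb e=\mb P(\mb v-\xc)$, which is~\eqref{ide}, and
$\cD\mb P=\mb P^2+(\mb e\cdot\nabla)\mb P$. Now
$\cD\Del=(\cD\mb P)(\Id-t\mb P_0)-\mb P\mb P_0$ and
$\mb P^2(\Id-t\mb P_0)-\mb P\mb P_0=\mb P\Del$, so~\eqref{idD} follows.

Finally, $\Gamma(X)=f_{12}$ by~\eqref{pde}. To obtain~\eqref{idG}, take the trace
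of $\mb P=(\mb P_0+\Del)(\Id-t\mb P_0)^{-1}$ and use
$s'(t)=\tr[\mb P_0(\Id-t\mb P_0)^{-1}]$.
\end{IEEEproof}

Identities~\eqref{ide} and~\eqref{idD} are linear in $\mb e$ and $\Del$ with
bounded coefficients, and by~\eqref{bounds} the noise that drives them has size
$1/n$. Both quantities should therefore stay of order $1/n$. Then~\eqref{idX}
and~\eqref{idG} say that $X$ has negligible drift and gains variance at the
deterministic rate $s'(t)$. The proof of the next theorem makes this precise.

\section{Asymptotic Gaussianity}

\begin{theorem}\label{thm}
Assume~\eqref{L}. For every $n$, every LOS matrix, and every real $\theta$,
\begin{gather}
  \big|\E[I(\mb H)]-\mu_I\big|\le\frac Cn,\qquad
  \big|\Var[I(\mb H)]-\sigma_I^2\big|\le\frac Cn,\label{moments}\\
  \Big|\E\big[e^{\jj\theta(I(\mb H)-\mu_I)}\big]-e^{-\theta^2\sigma_I^2/2}\Big|
  \le\frac{C(|\theta|+\theta^2)}n.\label{cf}
\end{gather}
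In the asymptotic setting of Section~\ref{setting}, we have in addition
$\sigma_I^2=\Theta(1)$, and $(I(\mb H)-\mu_I)/\sigma_I$ converges in distribution
to a standard Gaussian variable.
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app.thm}.
\end{IEEEproof}

The last assertion is Theorem IV.1 of~\cite{taricco}. We state it in standardized
form because $\mu_I$ and $\sigma_I$ depend on $n$ and need not converge. The two
remarks below refer to the setting of Section~\ref{setting} and are not needed
for the theorem.

\begin{remark}
The expansion of the cumulant generating function in~\cite{taricco} also follows.
If $\phi$ is an $\ell$-Lipschitz function of a standard real Gaussian vector, then
$\E[e^{\nu(\phi-\E[\phi])}]\le e^{\nu^2\ell^2/2}$ for all real
$\nu$~\cite[Th.~5.5]{blm}. Since $\Gamma(X)\le C$, this and~\eqref{moments} bound
every exponential moment of $I(\mb H)-\mu_I$ uniformly in $n$. By uniform
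integrability, applied along subsequences on which $\sigma_I$ converges,
\[
  \ln\E[e^{-\nu I(\mb H)}]=-\nu\mu_I+\tfrac12\nu^2\sigma_I^2+o(1)
  \qquad\text{for every real }\nu .
\]
\end{remark}

\begin{remark}
The proof also bounds the error in the outage probability. Convexity gives
$s(1)-s(t)\ge(1-t)\sigma_I^2$. By~\eqref{duhamel} below, the left side
$d(\theta)$ of~\eqref{cf} is then $O(\min\{|\theta|,1\}/n)$. Let $\Phi$ be the
standard Gaussian distribution function. Esseen's
inequality~\cite[Ch.~V]{petrov} states that, for an absolute constant $c$ and all
$\tau>0$,
\[
  \sup_R\Big|P(I(\mb H)<R)-\Phi\Big(\frac{R-\mu_I}{\sigma_I}\Big)\Big|
  \le c\int_{-\tau}^{\tau}\frac{d(\theta)}{|\theta|}\,d\theta
      +\frac{c}{\sigma_I\tau}.
\]
With $\tau=n$, the right side is $O(n^{-1}\ln n)$.
\end{remark}

\section{Analytic example: A rank-one line of sight}

Let $\nt=n$, $\mb R=\mb T=\Id$, and $\mb Q=(q/n)\Id$ with $q=\rho/(K+1)$. Let every
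entry of $\bar{\mb H}$ equal $\sqrt K$, with $K>0$. Then $\Ht$ has rank one and
$\sigma_{\max}^2(\Ht)=Kqn$ is unbounded, but Theorem~\ref{thm} applies. With
$g=(1+x_1)(1+qx_2)$,
\[
  f(\mb x,\mb 0)=\ln g+\frac1n\ln\Big(1+\frac{Kqn}{g}\Big).
\]
The first and second derivatives of the last term are $O(1/n)$. Without that
term, the fixed point is $x_1=qx_2=w_0$, where $w_0>0$ solves $w_0(1+w_0)=q$. This
point is stationary for $\ln g-x_1x_2$, and the contraction property in
Appendix~\ref{app.fix} places $\xc$ within $O(1/n)$ of it. Hence
\begin{align*}
  \mu_I&=n\Big[2\ln(1+w_0)-\frac{w_0}{1+w_0}\Big]
        +\ln\Big[1+\frac{Kqn}{(1+w_0)^2}\Big]+O(1/n),\\
  \sigma_I^2&=-\ln\Big[1-\frac{w_0^2}{(1+w_0)^2}\Big]+O(1/n).
\end{align*}
Compared with the scattered channel alone, the LOS component adds $\ln n+O(1)$
nats to the mean and leaves the limiting variance unchanged.

\section{Conclusions}

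The Gaussian approximation of the mutual information of the
separately-correlated Rician channel follows from the identity $\cL f=f_1f_2$ and
its first two derivatives. The identity itself gives the mean. Its first
derivative makes the remainder small, and its second derivative gives the
variance. The estimates use the channel only through
$\sigma_{\max}(\mb G)\le L$, which explains why the size of the LOS matrix plays
no role in them.

\appendix

\subsection{A moment estimate}

\begin{lemma}\label{lem.gr}
Let $p\in\{2,4\}$ and $\epsilon>0$. Let $\phi$ be admissible, with real components
and $\phi(0,\mb 0)=0$. Suppose that, for some function $r(t,\mb W)\ge0$ and all
$t\in[0,1]$,
\[
  \|\cD\phi\|\le C\|\phi\|+r,\qquad
  \Gamma(\phi)\le C\epsilon^2,\qquad
  \E_t[r^p]\le C\epsilon^p .
\]
Then $\E_t[\|\phi\|^p]\le C\epsilon^p$ on $[0,1]$, with a new constant $C$.
\end{lemma}

\begin{IEEEproof}
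By~\eqref{chain} and Young's inequality,
\[
  \cD\|\phi\|^p
  \le p\|\phi\|^{p-1}\|\cD\phi\|+p(p-1)\|\phi\|^{p-2}\Gamma(\phi)
  \le C(\|\phi\|^p+r^p+\epsilon^p).
\]
By~\eqref{heat}, the function $m(t)=\E_t[\|\phi\|^p]$ satisfies
$m'\le C(m+\epsilon^p)$ and $m(0)=0$. Gronwall's inequality concludes the proof.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm}}\label{app.thm}

\begin{IEEEproof}
By Lemma~\ref{lem.f},
\[
  \|\mb P\|\le C,\qquad
  \|(\mb e\cdot\nabla)\mb P\|\le C\|\mb e\|,\qquad
  \Gamma(\mb e)+\Gamma(\Del)\le Cn^{-2},\qquad
  \Gamma(X)\le C .
\]
We apply Lemma~\ref{lem.gr} three times.
\begin{enumerate}
\item
From~\eqref{ide}, with $p=4$, $\epsilon=1/n$, and $r=0$, we get
$\E_t[\|\mb e\|^4]\le Cn^{-4}$.
\item
From~\eqref{idD}, with $p=2$, $\epsilon=1/n$, and $r=C\|\mb e\|$, we get
$\E_t[\|\Del\|^2]\le Cn^{-2}$.
\item
From~\eqref{idX}, with $p=2$, $\epsilon=1$, and $r=n\|\mb e\|^2$, we get
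$\E_t[X^2]\le C$.
\end{enumerate}

Let $h(\xi)$ be one of $\xi$, $\xi^2$, and $e^{\jj\theta\xi}$. By~\eqref{heat},
\eqref{chain}, \eqref{idX}, and~\eqref{idG},
\begin{equation}\label{master}
  \frac d{dt}\E_t[h(X)]=\tfrac12s'(t)\,\E_t[h''(X)]+r_h(t),
\end{equation}
where
\[
  r_h(t)=\E_t\Big[h'(X)\,ne_1e_2
  +\tfrac12h''(X)\tr[\Del(\Id-t\mb P_0)^{-1}]\Big].
\]
The Cauchy--Schwarz inequality, \eqref{inv}, and estimates 1) and 2) give
\[
  |r_h(t)|\le\frac Cn\Big(\E_t[|h'(X)|^2]^{1/2}+\E_t[|h''(X)|^2]^{1/2}\Big).
\]

For $h(\xi)=\xi$, integrating~\eqref{master} gives $|\E_1[X]|\le C/n$. For
$h(\xi)=\xi^2$, estimate 3) gives $|r_h|\le C/n$, and so
$|\E_1[X^2]-s(1)|\le C/n$. This proves~\eqref{moments}.

For $h(\xi)=e^{\jj\theta\xi}$, the function $\psi(t)=\E_t[h(X)]$ satisfies
$\psi'=-\tfrac12\theta^2s'\psi+r_h$ and $\psi(0)=1$. Hence
\begin{equation}\label{duhamel}
  \psi(1)-e^{-\theta^2\sigma_I^2/2}
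  =\int_0^1e^{-\theta^2[s(1)-s(t)]/2}\,r_h(t)\,dt,
  \qquad |r_h(t)|\le\frac{C(|\theta|+\theta^2)}n .
\end{equation}
Since $s$ is nondecreasing, \eqref{cf} follows.

Finally, $\sigma_I^2\le C$ by~\eqref{inv}, and Appendix~\ref{app.var} shows that
$\sigma_I^2$ is bounded away from zero under~\eqref{norm}. Replacing $\theta$ by
$\theta/\sigma_I$ in~\eqref{cf} and applying L\'evy's continuity theorem gives the
convergence in distribution.
\end{IEEEproof}

\subsection{Existence and uniqueness of the fixed point}\label{app.fix}

Inequality~\eqref{row} below is a variant of estimates in~\cite{taricco,hkns}. We
use it to obtain a contraction in logarithmic coordinates, in the manner of
Thompson~\cite{thompson}.

\begin{IEEEproof}[Proof of Lemma~\ref{lem.fix}]
Take $\mb W=\mb 0$ and put $y_a=x_a+1/L$. By~\eqref{L},
\[
  \He(\mb M)\ge\Sig\diag(y_1\Id,y_2\Id)\Sig .
\]
Multiplying by $\mb M^{-1}\Sig$ on the right and by its conjugate transpose on the
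left gives $\He(\mb G)\ge\mb G^\He\diag(y_1\Id,y_2\Id)\mb G$. Taking the trace of
the $a$th diagonal block and using~\eqref{der}, we get
$f_a\ge y_1|f_{1a}|+y_2|f_{2a}|$. Also $f_a\le L^2$, because
$\sigma_{\max}(\mb G)\le L$ and $\nt\le Ln$. Thus $0\le v_a\le L^2$ and
\begin{equation}\label{row}
  \sum_b|P_{ab}|\,y_b\le v_a\le\eta\,(v_a+1/L).
\end{equation}

Use the coordinates $u_a=\ln(x_a+1/L)$ on the quadrant. Then
$\mb x\mapsto\mb v(\mb x,\mb 0)$ becomes a map of the closed convex set
$[-\ln L,\infty)^2$ into itself, with Jacobian entries $P_{ab}y_b/(v_a+1/L)$.
By~\eqref{row}, the absolute row sums of this Jacobian are at most $\eta$. The map
is therefore a contraction for the maximum norm, and it has a unique fixed point.
At that point $v_a+1/L=y_a$, so the Jacobian is similar to $\mb P_0$. Its
eigenvalues have modulus at most its largest absolute row sum, hence at most
$\eta$.
\end{IEEEproof}

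\subsection{Lower bound on the variance}\label{app.var}

All quantities here are evaluated at $(\xc,\mb 0)$. Since
$0\le f_{12}=(\lambda_++\lambda_-)/2<1$,
\[
  \sigma_I^2=-\ln[(1-f_{12})^2-f_{11}f_{22}]\ge-\ln(1-f_{11}f_{22})\ge f_{11}f_{22}.
\]
By~\eqref{der} and the Cauchy--Schwarz inequality, $|f_{11}|\ge f_1^2$ and
$|f_{22}|\ge f_2^2/L$. It remains to bound $f_1=n^{-1}\tr(\mb A_1\mb R)$ and
$f_2=n^{-1}\tr(\mb D_1\mb S)$ from below. The Schur complement formula gives
\[
  \mb 0<\mb A_1^{-1}
  =\Id+\check x_1\mb R+\Ht(\Id+\check x_2\mb S)^{-1}\Ht^\He
  \le C\Id+\Ht\Ht^\He .
\]
By the Cauchy--Schwarz inequality again,
\[
  (\tr\mb R)^2\le\tr(\mb A_1\mb R)\tr(\mb A_1^{-1}\mb R)
  \le Cnf_1\,(n+\|\Ht\|^2).
\]
In the same way, $\mb 0<\mb D_1^{-1}\le C\Id+\Ht^\He\Ht$ and
$(\tr\mb S)^2\le Cnf_2\,(n+\|\Ht\|^2)$. Under~\eqref{norm}, both $\tr\mb R$ and
$\tr\mb S$ are positive constant multiples of $n$, and $\|\Ht\|^2=O(n)$. Hence
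$f_1$, $f_2$, and $\sigma_I^2$ are bounded away from zero.

\end{document}
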